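\documentclass[fontsize=11pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bth}{{\boldsymbol{\theta}}}
\newcommand{\kc}{\kappa_{\mathrm{c}}}
\newcommand{\kpc}{\kappa_{\mathrm{pc}}}
\newcommand{\Jf}{J^{\mathrm{f}}}
\newcommand{\Js}{J^{\mathrm{s}}}
\newcommand{\Jd}{J^{\mathrm{d}}}
\newcommand{\Jr}{J^{\mathrm{r}}}
\newcommand{\pmax}{\overline{p}}
\newcommand{\pmin}{\underline{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

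\title{\Large Persistent rebellions in the Winfree model:\\[2mm]
a counterexample to Ryoo's conjecture, and\\[2mm]
a universal bound on the pathwise critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The standard \emph{Winfree model} of $N$ oscillators with frequencies
$\Omega=(\omega_1,\ldots,\omega_N)$ and coupling $\kappa>0$ is
\[
\dot\theta_j\,=\,\omega_j-\tfrac{\kappa}{N}\sum_{k=1}^N(1+\cos\theta_k)\,\sin\theta_j\,.
\]
Above a critical coupling $\kc$ it has equilibria, a phenomenon known as oscillator death.
The \emph{pathwise} critical coupling $\kpc$ is the threshold above which the solution with
given initial phases converges.
Ryoo has conjectured that $\kpc=\kc$ for almost all initial phases.

\smallskip\noindent
We disprove this conjecture.
For all large $N$, a single oscillator can rotate forever around $N-1$ arrested ones,
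on a stable periodic orbit, at couplings strictly above $\kc$\,.
The failure is robust and widespread.
After an arbitrarily small change of mass, any compactly supported distribution of positive
frequencies admits any prescribed number of coexisting trapping regions without convergence,
at couplings which exceed $\kc$ by a factor independent of $N$.

\smallskip\noindent
We also prove that the conjecture does hold up to a universal factor.
For $N\geq2$ and almost all initial phases,
$\kpc\leq1.9\,\frac{N}{N-1}\|\Omega\|_\infty\leq7.6\,\kc$\,.
Both results rest on a splitting of the population into a fat cluster, which stays intact,
and a slim set of rebels.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Int}
\numberwithin{equation}{section}

\subsection{The classical Winfree model}\label{Model}

In 1967, Winfree proposed to describe biological rhythms by phase oscillators which emit
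pulses and respond to the average pulse of the population \cite{Win67}.
We study the standard sinusoidal version of Ariaratnam and Strogatz \cite{AS01},
\begin{equation}\label{W}
\dot\theta_j\,=\,\omega_j-u\sin\theta_j\,,\qquad
u\,:=\,\kappa\Big(1+\tfrac1N\sum_{k=1}^N\cos\theta_k\Big)\,\geq\,0\,,
\end{equation}
for $j=1,\ldots,N$.
We call $u$ the \emph{field}.
The phase vector $\bth=(\theta_1,\ldots,\theta_N)$ lives on the torus $\bT^N$, or on its
cover $\bR^N$.
Convergence and boundedness of solutions always refer to the cover, and to $t\to+\infty$.
Throughout, we assume
\begin{equation}\label{M}
M:=\|\Omega\|_\infty=\max_j|\omega_j|>0\,.
\end{equation}
Multiplying $\Omega$ and $\kappa$ by the same positive number only rescales time.

For uniformly distributed frequencies, the phase diagram in \cite{AS01} shows regimes of
incoherence, locking, partial death, and death.
In the \emph{death} regime all oscillators come to rest.
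In \emph{partial death}, only the slower ones do.
Stable death equilibria at large coupling were established in \cite{HPR15}.
For locking below the death threshold see \cite{OKT17}.

\subsection{Two critical couplings}\label{Crit}

There are two natural thresholds for oscillator death.
Following Ryoo \cite{Ryoo26}, we define
\begin{align}
\label{kc}
\kc(\Omega)&:=\inf\{\kappa_*>0\,|\ \eqref{W}\text{ has an equilibrium for all }\kappa>\kappa_*\}\,,\\
\label{kpc}
\kpc(\bth^0,\Omega)&:=\inf\{\kappa_*>0\,|\ \text{the solution from }\bth^0
\text{ converges for all }\kappa>\kappa_*\}\,.
\end{align}
The pathwise notion \eqref{kpc} goes back to work by Ha and Ryoo on the Kuramoto model
\cite{HR20}.
Clearly $\kc\leq\kpc$\,.
Motivated by the phase diagram of \cite{AS01}, section 1 of \cite{Ryoo26} proposes equality.

\begin{conj}[Ryoo]\label{conj}
For every $\Omega\in\bR^N$, we have $\kpc(\bth^0,\Omega)=\kc(\Omega)$ for Lebesgue almost
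every $\bth^0$.
\end{conj}

The strongest results in this direction that we know of are in the same paper.
For each \emph{fixed} $\kappa>2M$, almost every solution converges.
The exceptional null set depends on $\kappa$, however.
Ryoo points out that this does not give $\kpc\leq2M$ almost everywhere, and he leaves that
bound open.
His bounds on $\kpc$ itself either blow up as the initial field tends to zero, or grow
linearly with $N$.
For sufficient conditions with other pulse and response functions see \cite{Class26}.

We settle conjecture \ref{conj} in the negative.
We also prove a bound on $\kpc/\kc$ which is independent of $N$, of $\Omega$, and of the
initial phases outside a null set.

\subsection{Gradient structure and self-consistency}\label{Grad}

In a constant field $v\geq|\omega_j|$, oscillator $j$ has the rest position
$\arcsin(\omega_j/v)$.
In a smaller constant field it rotates, and the time average of $\cos\theta_j$ vanishes.
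This suggests the definitions
\begin{equation}\label{H}
c_j(v):=\sqrt{(1-\omega_j^2/v^2)_+}\,,\qquad
H_\kappa(v):=1+\tfrac1N\sum_{j=1}^Nc_j(v)-v/\kappa\,,
\end{equation}
for $v>0$.
The equation $H_\kappa(v)=0$ is the \emph{self-consistency condition} of \cite{AS01}.
The following facts are standard.

\begin{prop}[Equilibria and convergence]\label{basic}\quad
\begin{enumerate}[(i)]
\item Every bounded solution of \eqref{W} converges.
\item If $u(t)>M$ for all large $t$, then the solution converges.
\item If $H_\kappa(v)\geq0$ for some $v\geq M$, then $\kc\leq\kappa$.
\item $\kc\geq M/2$.
\end{enumerate}
\end{prop}

\begin{proof}[\textbf{Proof}]
System \eqref{W} is the gradient flow of the analytic function
$\sum_j\omega_j\theta_j+Nu^2/(2\kappa)$ on $\bR^N$.
By \cite{Loj84}, bounded orbits of analytic gradient flows converge.
This is claim (i).
For $u>M$, no phase can cross $\pi/2+2\pi\mathbb{Z}$ upwards, or $-\pi/2+2\pi\mathbb{Z}$
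downwards.
Hence (ii) follows from (i).

In (iii), note that $H_\kappa(v)$ increases with $\kappa$, and tends to $-\infty$ for
$v\to\infty$.
Therefore $H_{\kappa'}$ has a zero $v'\geq M$, for every $\kappa'\geq\kappa$.
Then $\theta_j=\arcsin(\omega_j/v')$ is an equilibrium.
Finally, any equilibrium satisfies $M\leq u\leq2\kappa$, which proves (iv).
\end{proof}

Zeros $v<M$ of $H_\kappa$ describe partial death, but only formally.
At finite $N$, the rotating oscillators make the field fluctuate.
They may even synchronize, and thus kick the arrested ones coherently.
A counterexample has to survive these kicks for all time.

\subsection{Fat clusters and rebels}\label{Fat}

Our guiding idea comes from the study of identical Kuramoto oscillators by Dai, Fiedler, and
L\'opez-Nieto \cite{DFLN25}.
They split the population at each saddle into a \emph{fat} majority cluster and a
\emph{slim} minority.
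The internal directions of the fat cluster are contracted, and it stays intact along the
whole unstable manifold.
Transitions are therefore \emph{rebellions} of the minority, which can be followed in
low-dimensional cluster spaces.
The Morse index counts the slim oscillators.

We use this picture twice, although we need none of the theorems of \cite{DFLN25}.

First, we introduce coordinates in which oscillators of \emph{different} frequencies form a
single contracting fat cluster.
We tune that cluster close to a fold, so that it reacts slowly and averages out the kicks by
the rebels.
Rebellions in \cite{DFLN25} must end, because there is a Lyapunov function on the torus.
Our potential is multivalued on $\bT^N$, and our rebellions can go on forever.

Second, we show that a sufficiently heavy group near phase $0$ never disperses, and forces
convergence.
Along any other orbit, enough oscillators must stay on the opposite side of the circle to
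expand volume even after the most unstable direction is discarded.
This makes non-convergence rare enough to be avoided for all large $\kappa$ at once.

\subsection{Outline}\label{Out}

Section \ref{Main} states the results.
Theorems \ref{thmone} and \ref{thmdense} give the counterexamples, theorem \ref{thmtrap}
provides their trapping regions, and theorem \ref{thmbound} is the universal bound.
Section \ref{Field} introduces field coordinates and three estimates.
We combine these in section \ref{Trap} to prove theorem \ref{thmtrap}.
The counterexamples are constructed in section \ref{Ladder}.
Section \ref{Codim} proves theorem \ref{thmbound}, independently of sections
\ref{Field}--\ref{Ladder}.
In section \ref{Disc} we compare with continuum models and list what remains open.

\section{Main results}\label{Main}

We call a nonempty, open, positively invariant subset of $\bT^N$ a \emph{trapping region}.
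An oscillator is \emph{arrested} there, if its phase stays in $(0,\pi/2)$ modulo $2\pi$.
It is a \emph{rebel}, if $\dot\theta_j$ has a positive lower bound on the region.
Our first counterexample has one rebel, and only two different frequencies.

\begin{thm}[A persistent one-man rebellion]\label{thmone}
There exists $N_0$ such that the following holds for all $N\geq N_0$ and $1\leq\tau\leq2$.
Let $\eps:=(72N)^{-2/3}$ and
\begin{equation}\label{example}
\Omega=\big(\tfrac{\sqrt3}{2},\ldots,\tfrac{\sqrt3}{2},\,1+3\eps\big)\,,\qquad
\frac1\kappa=\frac32-\frac1{2N}-\frac92\,\tau\eps^2\,.
\end{equation}
Then
\begin{enumerate}[(i)]
\item $\kappa\geq(1+3\eps^2)\,\kc(\Omega)$;
\item there is a trapping region in which all solutions converge;
\item there is a trapping region in which oscillators $1,\ldots,N-1$ are arrested and
oscillator $N$ is a rebel;
\item the latter region contains an orbitally asymptotically stable periodic orbit with
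$\theta_1=\ldots=\theta_{N-1}$\,.
\end{enumerate}
Claims (i)--(iii) persist for all frequency vectors in a neighborhood of $\Omega$.
\end{thm}

Solutions with a rebel do not converge.
Hence $\kpc\geq\kappa>\kc$ on the open set of claim (iii).

\begin{cor}[Failure of the conjecture]\label{corfalse}
For every $N\geq N_0$\,, conjecture \ref{conj} fails on a nonempty open set of frequency
vectors.
So does the weaker assertion that, for each fixed $\kappa>\kc$\,, almost every solution
converges.
\end{cor}

The relative gap in theorem \ref{thmone}(i) is of order $N^{-4/3}$.
Our next result removes this dependence on $N$, and allows for general frequencies.
Let $\mu$ be a probability measure on $(0,\infty)$ with bounded support.
We call $\Omega\in(0,\infty)^N$ \emph{$r$-close} to $\mu$, if every $\omega_j$ lies within
distance $r$ of $\operatorname{supp}\mu$, and the empirical measure
$\frac1N\sum_j\delta_{\omega_j}$ has Wasserstein distance $W_1\leq r$ from $\mu$.

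\begin{thm}[Dense failure and ladders of rebellions]\label{thmdense}
Let $\mu_0$ be any probability measure on $(0,\infty)$ with bounded support.
Let $0<\alpha<1$ and $n\geq1$.
Then there exist a probability measure $\mu\geq(1-\alpha)\mu_0$ on $(0,\infty)$ with bounded
support, numbers $r,\eta>0$, and a nondegenerate compact interval $I$ with the following
property.

For every $N$, every $\Omega\in(0,\infty)^N$ which is $r$-close to $\mu$, and every
$\kappa\in I$,
\begin{enumerate}[(i)]
\item $\kappa\geq(1+\eta)\,\kc(\Omega)$;
\item there are $n+1$ disjoint trapping regions $U_0,\ldots,U_n$\,, in each of which every
oscillator is either arrested or a rebel;
\item their rebel sets are strictly nested,
$\Jr_0\supsetneq\ldots\supsetneq\Jr_n=\emptyset$, and $|\Jr_{n-1}|\geq\eta N$.
\end{enumerate}
In particular, all solutions in $U_n$ converge, but none in $U_0,\ldots,U_{n-1}$ do.
\end{thm}

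Independent samples from $\mu$, or from a sufficiently narrow smoothing of $\mu$, are almost
surely $r$-close to $\mu$ for all large $N$.
Conjecture \ref{conj} therefore also fails for random frequencies with a smooth density.
Such densities exist arbitrarily near the uniform distributions of \cite{AS01}.

Both theorems follow from a criterion which turns sign changes of $H_\kappa$ into trapping
regions.
Given a partition $\{1,\ldots,N\}=\Jf\,\dot\cup\,\Js$ into a fat and a slim set, we define the
fat part of $H_\kappa$ as
\begin{equation}\label{F}
F(v):=1+\tfrac1N\sum_{j\in\Jf}c_j(v)-v/\kappa\,.
\end{equation}

\begin{thm}[Trapping near a fold]\label{thmtrap}
For every $L\geq2$ there exists $\eps_0>0$ such that the following holds, for all
$0<\eps\leq\eps_0$ and all $N$.
Assume
\begin{itemize}
\item[(H1)] $0<\omega_j\leq1-1/L$ on $\Jf$, \ $|\omega_j-1|\leq L\eps$ on $\Js$, \ and \
$|\Js|\leq L\eps^{3/2}N$;
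\item[(H2)] $|F(1)|\leq L\eps^2$ and $|F'(1)|\leq L\eps$;
\item[(H3)] $u_\pm\in[1-L\eps,1+L\eps]$ satisfy $u_+-u_-\geq\eps/L$, no frequency lies in
$[u_--\eps/L,\,u_++\eps/L]$, and
\[
H_\kappa(u_-)\geq\eps^2/L\,,\qquad H_\kappa(u_+)\leq-\eps^2/L\,.
\]
\end{itemize}
Then there is a trapping region in which all oscillators with $\omega_j<u_-$ are arrested, and
all oscillators with $\omega_j>u_+$ are rebels.
\end{thm}

Hypothesis (H2) places the fat cluster near a fold, at field $v=1$.
The trapping region will contain all relative phases of the rebels.
It does not matter whether they synchronize.

Our last theorem shows how much of the conjecture survives.

\begin{thm}[Universal bound]\label{thmbound}
Let $N\geq2$ and $\Omega\in\bR^N\setminus\{0\}$.
\begin{enumerate}[(i)]
\item For each fixed $\kappa\geq1.9\,M$, almost every solution converges.
\item For almost every $\bth^0$, the solution from $\bth^0$ converges for \emph{all}
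$\kappa\geq1.9\,\frac{N}{N-1}M$.
Consequently
\begin{equation}\label{bound}
\kpc(\bth^0,\Omega)\ \leq\ 1.9\,\tfrac{N}{N-1}\,M\ \leq\ 3.8\,\tfrac{N}{N-1}\,\kc(\Omega)\,.
\end{equation}
\end{enumerate}
\end{thm}

The last inequality is proposition \ref{basic}(iv).
For $N\geq20$, claim (ii) gives the bound $\kpc\leq2M$ which was left open in \cite{Ryoo26}.
Claim (i) is a small by-product.
A footnote in \cite{Ryoo26} already suggests that the constant $2$ can be lowered slightly, by
the method of \cite{HR20}.

\section{Field coordinates}\label{Field}

In this section and the next we assume (H1)--(H3).
All implied constants depend on $L$ only, and $\eps$ is small in terms of $L$.
We use the scales
\begin{equation}\label{scales}
\ell:=\eps^{3/2}\log(1/\eps)\ \ll\ d:=\eps^{4/3}\ \ll\ \delta:=\eps^{5/4}\ \ll\ \eps\,.
\end{equation}
By (H3), the slim set splits into
\[
\Jd:=\{j\in\Js\,|\,\omega_j<u_-\}\qquad\text{and}\qquad
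\Jr:=\{j\in\Js\,|\,\omega_j>u_+\}\,.
\]

For $j\in\Jf\cup\Jd$, we label a phase $\theta_j\in(0,\pi/2)$ by the constant field in which it
would be at rest.
That is, we define the \emph{field coordinate} $p_j>\omega_j$ by $\sin\theta_j=\omega_j/p_j$\,.
Then $\cos\theta_j=c_j(p_j)$ and $\dot\theta_j=\omega_j(p_j-u)/p_j$\,.
Differentiating the definition of $p_j$\,, we obtain
\begin{equation}\label{pdot}
\dot p_j\,=\,\gamma_j(p_j)\,(u-p_j)\,,\qquad\gamma_j(v):=\sqrt{v^2-\omega_j^2}\,.
\end{equation}
Each $p_j$ thus relaxes towards the same value $u$, whatever its frequency.
The diagonal in these coordinates takes the place of the fat cluster space of \cite{DFLN25}.

We work in the compact box
\begin{equation}\label{box}
\cB:=\big\{\bth\in\bT^N\,\big|\ \theta_j\in(0,\tfrac\pi2)\text{ and }
u_--\delta\leq p_j\leq u_++\delta\,,\text{ for all }j\in\Jf\cup\Jd\big\}\,.
\end{equation}
The phases in $\Jr$ are unrestricted.
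Let $\pmin$ and $\pmax$ denote the minimum and the maximum of $p_j$ over $j\in\Jf$.

We collect some elementary bounds on $Q:=[u_--2\delta,\,u_++2\delta]$.
By (H1), there is $\gamma>0$, depending on $L$ only, such that on $Q$
\begin{equation}\label{fatbounds}
\gamma\leq\gamma_j\leq2\,,\qquad0<c_j'=O(1)\,,\qquad c_j''=O(1)\,,\qquad\text{for }j\in\Jf\,.
\end{equation}
The same bounds hold between $Q$ and $v=1$.
Therefore (H2) implies
\begin{equation}\label{Fbounds}
F=O(\eps^2)\,,\qquad F'=O(\eps)\quad\text{on }Q\,,\qquad\text{and}\qquad
1/\kappa\geq1-L\eps^2\,.
\end{equation}
By (H3), all slim frequencies have distance at least $\eps/(2L)$ from $Q$.
Since $c_j'(v)=\omega_j^2/(v^2\gamma_j(v))$, this gives
\begin{equation}\label{deadbounds}
0<c_j'=O(\eps^{-1/2})\quad\text{on }Q\,,\qquad\text{for }j\in\Jd\,.
\end{equation}

\begin{lem}[The fat cluster stays intact]\label{lemfat}
There is $e=O(\eps^{3/2})$ such that, on $\cB$,
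\begin{equation}\label{uloc}
\pmin-e\ \leq\ u\ \leq\ \pmax+e\,.
\end{equation}
If $i,k\in\Jf$ satisfy $p_i=\pmax$, $p_k=\pmin$, and $p_i-p_k=d$, then
$\dot p_i-\dot p_k<0$.
\end{lem}

\begin{proof}[\textbf{Proof}]
By definition of the field,
\begin{equation}\label{field}
u/\kappa\,=\,1+\tfrac1N\sum_{j\in\Jf}c_j(p_j)+\tfrac1N\sum_{j\in\Js}\cos\theta_j\,.
\end{equation}
The $c_j$ are increasing.
Hence $u/\kappa\leq\pmax/\kappa+F(\pmax)+|\Js|/N$.
Now (H1) and \eqref{Fbounds} give the upper bound in \eqref{uloc}.
The lower bound is analogous.

By \eqref{uloc}, the numbers $\pmax-u+e$ and $u-\pmin+e$ are nonnegative.
Their sum is $d+2e$.
With \eqref{pdot} and \eqref{fatbounds}, we conclude
\[
\dot p_i-\dot p_k\,=\,-\gamma_i(p_i)(\pmax-u)-\gamma_k(p_k)(u-\pmin)\,\leq\,-\gamma d+4e\,<\,0\,.
\]
This proves the lemma.
\end{proof}

Next we need one scalar coordinate for the position of the fat cluster.
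Define
\begin{equation}\label{Xi}
\xi_j(p):=\int_{u_-}^p\frac{c_j'(v)}{\gamma_j(v)}\,dv\,,\qquad
\Xi:=\tfrac1N\sum_{j\in\Jf}\xi_j(p_j)\,,\qquad
\Xi_0(v):=\tfrac1N\sum_{j\in\Jf}\xi_j(v)\,.
\end{equation}
The weights are chosen such that the internal deviations of the cluster drop out of
$\dot\Xi$, to first order.

\begin{lem}[Slow motion of the fat cluster]\label{lemslow}
We have $\Xi_0'\geq1/4$ on $Q$, and $\Xi_0(\pmin)\leq\Xi\leq\Xi_0(\pmax)$ on $\cB$.
Wherever $\pmax-\pmin\leq d$ in $\cB$,
\begin{equation}\label{Xidot}
\dot\Xi\,=\,F(u)+\tfrac1N\sum_{j\in\Js}\cos\theta_j+O(d^2)\,.
\end{equation}
\end{lem}

\begin{proof}[\textbf{Proof}]
All $\xi_j$ are increasing.
From $\gamma_j\leq2$ and \eqref{Fbounds} we obtain
$\Xi_0'\geq\frac12(F'+1/\kappa)\geq\frac14$.
This proves the first two claims.

By \eqref{uloc}, we have $u\in Q$ and $|u-p_j|\leq2d$ for $j\in\Jf$.
Therefore \eqref{pdot}, \eqref{fatbounds}, and Taylor expansion yield
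\[
\dot\Xi\,=\,\tfrac1N\sum_{j\in\Jf}c_j'(p_j)(u-p_j)
\,=\,\tfrac1N\sum_{j\in\Jf}\big(c_j(u)-c_j(p_j)\big)+O(d^2)\,.
\]
Eliminating $\sum c_j(p_j)$ by \eqref{field} proves \eqref{Xidot}.
\end{proof}

The rebel terms in \eqref{Xidot} can be of size $\eps^{3/2}$.
They overwhelm the restoring force $F=O(\eps^2)$.
We remove them by a corrector, as is customary in averaging theory \cite{SVM07}.
For $j\in\Jr$, let
\begin{equation}\label{chi}
\chi_j^\pm(\theta_j):=\frac1{u_\pm}\log\big(\omega_j-u_\pm\sin\theta_j\big)\,.
\end{equation}

\begin{lem}[Averaging the rebels]\label{lemreb}
For $j\in\Jr$ we have $\chi_j^\pm=O(\log(1/\eps))$.
Along any solution,
\begin{equation}\label{chidot}
\tfrac{d}{dt}\,\chi_j^\pm\,=\,-\cos\theta_j+O\big(\eps^{-1/2}\,|u-u_\pm|\big)\,.
\end{equation}
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $v=u_\pm$\,.
The first claim follows from $\eps/L\leq\omega_j-v\sin\theta_j\leq4$.
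Differentiation gives the identity
\[
\tfrac{d}{dt}\,\chi_j^\pm
\,=\,-\cos\theta_j\,\frac{\omega_j-u\sin\theta_j}{\omega_j-v\sin\theta_j}
\,=\,-\cos\theta_j+(u-v)\,\frac{\sin\theta_j\cos\theta_j}{\omega_j-v\sin\theta_j}\,.
\]
By Cauchy--Schwarz,
$\sqrt{\omega_j^2-v^2}\,|\cos\theta_j|+v\sin\theta_j\leq\omega_j$\,.
The last fraction is therefore at most $(\omega_j^2-v^2)^{-1/2}=O(\eps^{-1/2})$ in modulus.
This proves the lemma.
\end{proof}

\section{Trapping regions}\label{Trap}

\begin{proof}[\textbf{Proof of theorem \ref{thmtrap}}]
On $\cB$, consider the two corrected positions
\begin{equation}\label{Z}
Z_\pm\,:=\,\Xi-\Xi_0(u_\pm)+\tfrac1N\sum_{j\in\Jr}\chi_j^\pm(\theta_j)\,.
\end{equation}
By (H1) and lemma \ref{lemreb}, the last sum is $O(\ell)$.
We define the open set
\begin{equation}\label{U}
U\,:=\,\big\{\bth\in\operatorname{int}\cB\ \big|\ \ p_i-p_k<d\ \text{ for all }i,k\in\Jf\,,
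\quad Z_+<0<Z_-\big\}\,.
\end{equation}
It contains all points with $p_j=(u_-+u_+)/2$ on $\Jf\cup\Jd$.
Indeed $\Xi_0'\geq1/4$, and $u_+-u_-\geq\eps/L\gg\ell$.

Let $V\subseteq\cB$ be the compact set defined by the corresponding weak inequalities.
We show that each inequality which becomes an equality, at some point of $V$, is restored at a
strictly positive rate.
This excludes a first exit time from $U$.
It also shows that $V$ is mapped into $U$ at positive times.

\textbf{Step 1: location of the field.}
On $V$, the inequality $Z_+\leq0$ and lemma \ref{lemslow} imply $\pmin\leq u_++O(\ell)$.
Likewise, $Z_-\geq0$ implies $\pmax\geq u_--O(\ell)$.
With $\pmax-\pmin\leq d$ and \eqref{uloc}, we obtain
\begin{equation}\label{loc}
u\,,\ p_j\ \in\ [u_--2d,\,u_++2d]\,,\qquad\text{for all }j\in\Jf\,.
\end{equation}
If $Z_\pm=0$, the same argument bounds $\pmin$ from above and $\pmax$ from below, both in terms
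of $u_\pm$\,.
Hence
\begin{equation}\label{locface}
Z_\pm=0\quad\Longrightarrow\quad|u-u_\pm|\leq2d\,.
\end{equation}

\textbf{Step 2: the box and the cluster width.}
Since $2d<\delta$, the fat coordinates never reach the boundary of $\cB$, by \eqref{loc}.
For $j\in\Jd$, \eqref{pdot} and \eqref{loc} give $\dot p_j<0$ at $p_j=u_++\delta$, and
$\dot p_j>0$ at $p_j=u_--\delta$.
Now suppose $p_i-p_k=d$ for some $i,k\in\Jf$.
Then $p_i=\pmax$ and $p_k=\pmin$\,, and lemma \ref{lemfat} shows $\dot p_i-\dot p_k<0$.

\textbf{Step 3: the faces $Z_\pm=0$.}
We add \eqref{Xidot} and \eqref{chidot}.
The cosines of $\Jr$ cancel.
By (H1) and \eqref{locface}, the errors from \eqref{chidot} sum to
$O(\eps^{3/2}\cdot\eps^{-1/2}d)=O(\eps d)$.
Moreover $F(u)=F(u_\pm)+O(\eps d)$, by \eqref{Fbounds}.
Since $d^2\ll\eps d$, we arrive at
\begin{equation}\label{Zdot}
\dot Z_\pm\,=\,F(u_\pm)+\tfrac1N\sum_{j\in\Jd}c_j(p_j)+O(\eps d)\,.
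\end{equation}
For $j\in\Jd$, monotonicity and \eqref{deadbounds} imply
\[
c_j(u_-)-O(\eps^{-1/2}\delta)\ \leq\ c_j(p_j)\ \leq\ c_j(u_+)+O(\eps^{-1/2}\delta)\,.
\]
These errors sum to $O(\eps\delta)=O(\eps^{9/4})$.
For $j\in\Jr$, we have $c_j(u_\pm)=0$.
Therefore \eqref{Zdot} and (H3) yield
\begin{equation}\label{inward}
\begin{aligned}
\dot Z_+\ &\leq\ H_\kappa(u_+)+O(\eps^{9/4})\ <\ 0\,,&&\text{at }Z_+=0\,,\\
\dot Z_-\ &\geq\ H_\kappa(u_-)-O(\eps^{9/4})\ >\ 0\,,&&\text{at }Z_-=0\,.
\end{aligned}
\end{equation}

Steps 2 and 3 show that $U$ is a trapping region.
The oscillators in $\Jf\cup\Jd$ are arrested, because $U\subseteq\cB$.
For $j\in\Jr$, \eqref{loc} gives
$\dot\theta_j\geq\omega_j-u\geq\eps/L-2d\geq\eps/(2L)$.
This proves theorem \ref{thmtrap}.
\end{proof}

\section{Ladders of rebellions}\label{Ladder}

We now choose frequencies which satisfy (H1)--(H3) on several intervals at once.
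The functions $F$ and $H_\kappa$ only depend on the empirical measure of $\Omega$.
We use the same notation for general frequency distributions, with sums replaced by integrals.

\subsection{The construction}\label{Constr}

Let $\mu_1$ be a probability measure on $(0,1)$ with $\max\operatorname{supp}\mu_1<1$.
Assume that
\begin{equation}\label{fold}
C(v):=1+\int\sqrt{1-\omega^2/v^2}\,d\mu_1(\omega)\qquad\text{satisfies}\qquad C'(1)=C(1)\,.
\end{equation}
The integrand is strictly concave in $v$.
Hence $a:=-\frac12C''(1)>0$.
This measure will describe the fat cluster.

We place $n$ slim groups at scaled positions $Y_1<\ldots<Y_n$\,, with scaled masses $m_k$\,.
Start from $X_0^-:=0$ and $X_0^+:=2$.
For $k=1,\ldots,n$, define recursively
\begin{equation}\label{rec}
Y_k:=X_{k-1}^++1\,,\qquad X_k^-:=Y_k+1\,,\qquad m_k:=(X_k^-)^2\,.
\end{equation}
Then choose $X_k^+\geq X_k^-+1$ so large that
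\[
2-(X_k^+)^2+\sum_{i\leq k}m_i\sqrt{2(X_k^+-Y_i)}\ \leq\ -1\,.
\]
By construction, the functions
\begin{equation}\label{h}
h_\tau(X):=\tau-X^2+\sum_{i=1}^nm_i\sqrt{2(X-Y_i)_+}
\end{equation}
satisfy, for $1\leq\tau\leq2$ and $k=0,\ldots,n$,
\begin{equation}\label{hsigns}
h_\tau(X_k^-)\geq1\,,\qquad h_\tau(X_k^+)\leq-1\,,\qquad
h_0(X_n^-)\geq(\sqrt2-1)\,m_n\geq1\,.
\end{equation}
Every $Y_i$ has distance at least $1$ from every interval $[X_k^-,X_k^+]$.

For small $\eps>0$, let $\beta_k:=a\,m_k\,\eps^{3/2}$ and $\beta:=\beta_1+\ldots+\beta_n$\,.
We define
\begin{equation}\label{mu}
\mu:=(1-\beta)\mu_1+\sum_{k=1}^n\beta_k\,\delta_{1+\eps Y_k}\,,\qquad
\frac1{\kappa_\tau}:=C(1)-\beta\,(C(1)-1)-a\tau\eps^2\,.
\end{equation}

\begin{lem}[Sign changes above the critical coupling]\label{lemladder}
For all sufficiently small $\eps>0$ there exists $r>0$ such that the following holds, for
every $N$, every $\Omega\in(0,\infty)^N$ which is $r$-close to $\mu$, and all
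$1\leq\tau\leq2$.
\begin{enumerate}[(i)]
\item $\kappa_\tau\geq(1+a\kappa_0\eps^2)\,\kc(\Omega)$.
\item At coupling $\kappa_\tau$\,, there are trapping regions $U_0,\ldots,U_n$\,.
The rebels in $U_k$ are the oscillators with $\omega_j>1+\eps X_k^+$, and all other oscillators
are arrested.
\item For each $k=1,\ldots,n$, at least $\beta_kN/2$ frequencies lie within distance $\eps/2$
of $1+\eps Y_k$\,.
\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof}]
We first compute for $\mu$ itself, with fat part $(1-\beta)\mu_1$\,, and for $0\leq\tau\leq2$.
Implied constants now depend on $\mu_1$ and $n$.
We have
\[
F(v)=C(v)-\beta\,(C(v)-1)-v/\kappa_\tau\,.
\]
By \eqref{fold} and \eqref{mu},
\begin{equation}\label{Fjet}
F(1)=a\tau\eps^2\,,\qquad F'(1)=-\beta+a\tau\eps^2\,,\qquad F''(1)=-2a(1-\beta)\,.
\end{equation}
Since $\beta=O(\eps^{3/2})$, this implies
$F(1+\eps X)=a\eps^2(\tau-X^2)+O(\eps^{5/2})$, for $0\leq X\leq X_n^+$.
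Slim group $k$ contributes
\[
\beta_k\,\bigg(1-\frac{(1+\eps Y_k)^2}{(1+\eps X)^2}\bigg)_+^{1/2}
\,=\,a\eps^2\,m_k\sqrt{2(X-Y_k)_+}+O(\eps^3)
\]
to the self-consistency function.
Together,
\begin{equation}\label{Hexp}
H_{\kappa_\tau}(1+\eps X)\,=\,a\eps^2\,h_\tau(X)+O(\eps^{5/2})\,.
\end{equation}

Fix $L$ large, in terms of $\mu_1$ and $n$.
For all small $\eps$, \eqref{hsigns}, \eqref{Fjet}, and \eqref{Hexp} then verify (H1)--(H3)
with strict inequalities, for $u_\pm:=1+\eps X_k^\pm$, each $k$, and $1\leq\tau\leq2$.
They also show
\begin{equation}\label{exists}
H_{\kappa_0}(1+\eps X_n^-)>0\,,\qquad1+\eps X_n^->\max\operatorname{supp}\mu\,.
\end{equation}

Now fix such an $\eps\leq\eps_0(L)$.
All these finitely many conditions concern either the location of the support, or integrals of
functions of $\omega$ which are continuous near $\operatorname{supp}\mu$.
The coupling enters through the term $-v/\kappa$ only.
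The conditions therefore persist for all $r$-close $\Omega$, uniformly in $\tau$, if $r$ is
small.
For the same reason, claim (iii) holds.

Theorem \ref{thmtrap} now proves claim (ii).
By \eqref{exists} and proposition \ref{basic}(iii), we have $\kc(\Omega)\leq\kappa_0$\,.
Finally $\kappa_\tau/\kappa_0=(1-a\tau\kappa_0\eps^2)^{-1}\geq1+a\kappa_0\eps^2$.
This proves claim (i), and the lemma.
\end{proof}

\subsection{General frequency distributions}

\begin{proof}[\textbf{Proof of theorem \ref{thmdense}}]
Let $m:=\max\operatorname{supp}\mu_0$ and
$\mu_1:=(1-\frac\alpha2)\mu_0+\frac\alpha2\delta_m$\,.
Define $C(v)$ by the integral in \eqref{fold}, for $v\geq m$.
The continuous function $C(v)/v$ tends to zero for $v\to\infty$.
Its right derivative at $v=m$ is $+\infty$, because of the atom.
It therefore attains its maximum at some $v_*>m$, where $v_*C'(v_*)=C(v_*)$.
Rescaling all frequencies and couplings, we may assume $v_*=1$.
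Then \eqref{fold} holds.

We apply lemma \ref{lemladder}, with $\eps$ so small that $\beta\leq\alpha/2$.
Then $\mu\geq(1-\alpha)\mu_0$\,.
Let $I:=[\kappa_1,\kappa_2]$ and $\eta:=\min\{a\kappa_0\eps^2,\,\beta_n/2\}$.
The rebels in $U_k$ are the slim groups $k+1,\ldots,n$, all of which are nonempty.
The rebel sets are therefore strictly nested, and the $U_k$ are disjoint.
Solutions in $U_n$ are bounded, and converge by proposition \ref{basic}(i).
This proves theorem \ref{thmdense}.
\end{proof}

\subsection{A single rebel}

\begin{proof}[\textbf{Proof of theorem \ref{thmone}}]
Choose $\mu_1=\delta_{\sqrt3/2}$ and $n=1$.
Then $C(1)=C'(1)=3/2$ and $C''(1)=-9$, so that $a=9/2$.
By \eqref{rec}, we have $Y_1=3$ and $m_1=16$.
Hence $\beta=72\,\eps^{3/2}=1/N$.
The measure $\mu$ in \eqref{mu} is then exactly the empirical measure of \eqref{example}, and
$\kappa=\kappa_\tau$\,.
Since $\kappa_0\geq2/3$, lemma \ref{lemladder} proves claims (i)--(iii) and their persistence,
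for large $N$.

To prove claim (iv), we restrict to the invariant 2-cluster torus
$\theta_1=\ldots=\theta_{N-1}=x$.
Let $V$ be the compact set of section \ref{Trap} which belongs to $U_0$\,.
On that torus, both $Z_\pm$ increase with the common field coordinate $p$.
The section $\theta_N=0$ therefore meets $V$ in a compact interval.
Because $\dot\theta_N>0$ on $V$, the return map is well defined.
It is analytic and increasing, and maps the interval into its interior.
It therefore has finitely many fixed points, and at least one of them attracts from both
sides.

It remains to check the directions transverse to the cluster.
As in \cite{DFLN25}, these are the vectors with zero sum which are supported on the fat
cluster.
They do not change $u$, to first order.
The linearization of \eqref{W} thus acts on them as the scalar $-u\cos x<0$.
Hence all $N-2$ transverse Floquet multipliers lie in $(0,1)$.

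The remaining multiplier of the return map lies in $(0,1]$.
If it is less than $1$, we are done.
Otherwise, the invariant interval is a center manifold.
By the reduction principle \cite{Carr81}, asymptotic stability on a center manifold, together
with stable remaining multipliers, implies asymptotic stability.
This proves claim (iv), and theorem \ref{thmone}.
\end{proof}

\section{Codimension of non-convergence}\label{Codim}

In this section we prove theorem \ref{thmbound}.
The frequencies are arbitrary again.
For a nonempty index set $J$, let $\langle\cdot\rangle_J$ denote the average over $j\in J$.
We abbreviate
\begin{equation}\label{RJ}
R_J:=\langle1+\cos\theta_j\rangle_J\,,\qquad\kappa_J:=\kappa\,|J|/N\,,
\qquad\text{so that}\quad u\geq\kappa_JR_J\,.
\end{equation}

\subsection{Heavy groups do not disperse}

The next lemma adapts the bootstrap of \cite{Ryoo26} to subpopulations.
It starts the bootstrap at a maximum of $R_J$\,, using the derivative estimate of \cite{HR20}.

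\begin{lem}[Persistence of a heavy group]\label{lemheavy}
Assume $\kappa_J\geq1.9\,M$.
Then every solution with $\limsup_{t\to\infty}R_J(t)\geq0.999$ converges.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $\bth^*$ maximize $R_J$ over the compact invariant $\omega$-limit set in $\bT^N$.
Then $R_J\geq0.999$ and $\dot R_J=0$ at $\bth^*$.
With $s^2:=\langle\sin^2\theta_j\rangle_J$\,, Cauchy--Schwarz gives
\[
0\,=\,\dot R_J\,=\,\langle u\sin^2\theta_j-\omega_j\sin\theta_j\rangle_J\,\geq\,us^2-Ms\,.
\]
Hence $s\leq M/u\leq(1.9\cdot0.999)^{-1}$ at $\bth^*$.

For $-1\leq c\leq1$, define
\[
w(c):=\begin{cases}0\,,&c\leq-\frac35\,,\\ \min\{1+c,\frac85\}\,,&c>-\frac35\,,\end{cases}
\qquad q(c):=\tfrac12(1+c)(c+\tfrac35)=\tfrac45(1+c)-\tfrac12(1-c^2)\,.
\]
Checking the three ranges of $c$ shows $q(c)\leq w(c)\leq1+c$.
At $\bth^*$, we obtain
\[
\langle q(\cos\theta_j)\rangle_J\ \geq\ 0.8\cdot0.999-\tfrac12(1.9\cdot0.999)^{-2}\ >\ 0.66\,.
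\]
By continuity of $q$, our solution satisfies the same strict inequality at some finite time
$t_0$\,.
The quantity $W:=\langle w(\cos\theta_j)\rangle_J$ therefore satisfies
\begin{equation}\label{W0}
u(t_0)\ \geq\ \kappa_JW(t_0)\ >\ 1.254\,M\,.
\end{equation}

Suppose $u>\frac54M$ on some interval $[t_0,t_1)$.
Whenever $|\cos\theta_j|\leq\frac35$ there, we have $|\sin\theta_j|\geq\frac45$, and hence
\[
\tfrac{d}{dt}\cos\theta_j\ \geq\ |\sin\theta_j|\,\big(u\,|\sin\theta_j|-M\big)\ >\ 0\,.
\]
Thus $\cos\theta_j$ cannot cross any level in $[-\frac35,\frac35]$ downwards.
It follows that $W$ is nondecreasing.
By \eqref{RJ} and \eqref{W0}, we conclude $u\geq\kappa_JW>1.254\,M$ on $[t_0,t_1)$.
By continuity, $u$ can therefore never drop to $\frac54M$.
Proposition \ref{basic}(ii) now proves the lemma.
\end{proof}

\subsection{Expansion along the remaining orbits}

The Jacobian of \eqref{W} is the symmetric matrix
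\begin{equation}\label{A}
A=-u\operatorname{diag}(\cos\theta_j)+\tfrac\kappa N\,\mathbf{s}\,\mathbf{s}^{\mathsf T}\,,
\qquad\mathbf{s}:=(\sin\theta_1,\ldots,\sin\theta_N)^{\mathsf T}\,.
\end{equation}
For any compact interval $I\subset(0,\infty)$ there exists $c_I>0$ such that
\begin{equation}\label{uavg}
\int_t^{t+1}u\ \geq\ c_I\,,
\end{equation}
along all solutions with $\kappa\in I$.
Otherwise, by compactness, some solution would satisfy $u\equiv0$ on a time interval.
Then all $\theta_j\equiv\pi$ there, which contradicts $\Omega\neq0$.

\begin{proof}[\textbf{Proof of theorem \ref{thmbound}}]
Claim (i) follows by the volume argument of \cite{HR20,Ryoo26}.
Let $J:=\{1,\ldots,N\}$.
By lemma \ref{lemheavy}, any non-convergent solution eventually enters the compact,
positively invariant set of points whose forward orbits satisfy $R_J\leq0.999$.
On that set, $\operatorname{tr}A\geq Nu/1000$.
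By \eqref{uavg} and Liouville's formula, it has measure zero.
So do its preimages at integer times.
This proves claim (i).

To prove claim (ii), fix a compact interval $I\subset[1.9\frac{N}{N-1}M,\infty)$.
We append $\dot\kappa=0$ to \eqref{W}, and denote the resulting flow on $\bT^N\times\bR$ by
$\Psi^t$.
Let $\cT\subseteq\bT^N\times I$ be the compact, positively invariant set of points whose
forward orbits satisfy
\begin{equation}\label{T}
R_J\leq0.999\,,\qquad\text{for all }J\text{ with }|J|=N-1\,.
\end{equation}
By lemma \ref{lemheavy}, every non-convergent pair $(\bth^0,\kappa)$ with $\kappa\in I$ belongs
to $\Psi^{-k}\cT$, for some integer $k\geq0$.
We claim that the $N$-dimensional Hausdorff measure of $\cT$ vanishes:
\begin{equation}\label{HN}
\mathcal{H}^N(\cT)=0\,.
\end{equation}
The map $\Psi^{-k}$ and the projection to $\bT^N$ are locally Lipschitz.
Therefore \eqref{HN} shows that the initial phases which fail to converge, for \emph{some}
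$\kappa\in I$, form a Lebesgue null set.
Countably many intervals $I$ then give claim (ii).
It remains to prove \eqref{HN}.

\textbf{Step 1: singular values.}
At any point of $\cT$, let $i$ be an index of minimal $\cos\theta_i$\,.
Then $\cos\theta_i<0$, by \eqref{T}.
By \eqref{A}, the largest eigenvalue of $A$ is at most
\[
\Lambda:=-u\cos\theta_i+\tfrac\kappa N|\mathbf{s}|^2\ \geq\ 0\,.
\]
Condition \eqref{T}, for the complement of $i$, implies
\begin{equation}\label{codim2}
\operatorname{tr}A-\Lambda\,=\,-u\sum_{j\neq i}\cos\theta_j\ \geq\ \tfrac{N-1}{1000}\,u\,.
\end{equation}
The derivative of the vector field with respect to $\kappa$ is bounded.
Along orbits in $\cT$, variation of constants and Liouville's formula therefore give
\[
\|D\Psi^T\|\leq c\,(1+T)\exp\int_0^T\Lambda\,,\qquad
\det D\Psi^T=\exp\int_0^T\operatorname{tr}A\,,
\]
with $c$ independent of $T$ and of the orbit.
Let $\sigma_1\geq\ldots\geq\sigma_{N+1}>0$ be the singular values of the inverse
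$(D\Psi^T)^{-1}$.
Then \eqref{uavg} and \eqref{codim2} imply
\begin{equation}\label{sing}
\sigma_1\cdots\sigma_N\,=\,\frac{\|D\Psi^T\|}{\det D\Psi^T}
\ \leq\ c\,(1+T)\exp\big(-\tfrac{N-1}{1000}\,c_I\lfloor T\rfloor\big)\,.
\end{equation}
For any given $0<\lambda<1$, we can thus fix $T$ such that
$\sigma_1\cdots\sigma_N\leq\lambda$, uniformly on $\cT$.

\textbf{Step 2: covering.}
We follow Douady and Oesterl\'e \cite{DO80}.
Let $S_\varrho<\infty$ be the infimum of $\sum r_k^N$, over all finite covers of $\cT$ by balls
of radii $r_k\leq\varrho$.
Any such cover also covers $\Psi^T\cT\subseteq\cT$.
Each of its balls which meets $\Psi^T\cT$ lies in a ball of radius $2r_k$ with center in
$\Psi^T\cT$.

For small $\varrho$, the image of the latter ball under $\Psi^{-T}$ lies in an ellipsoid with
semi-axes $4\sigma_1r_k\,,\ldots,4\sigma_{N+1}r_k$\,.
This ellipsoid is covered by at most $K_N\,\sigma_1\cdots\sigma_N/\sigma_N^N$ balls of radius
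$\sigma_Nr_k$\,, where $K_N\geq1$ only depends on $N$.
Note $\sigma_N\leq\lambda^{1/N}<1$.
All these new balls, together, cover $\cT$.
Hence
\[
S_\varrho\ \leq\ K_N\,\lambda\,S_\varrho\,.
\]
For $\lambda<1/K_N$\,, this forces $S_\varrho=0$, for all small $\varrho$.
This proves \eqref{HN}, and theorem \ref{thmbound}.
\end{proof}

\section{Discussion}\label{Disc}

\subsection{Comparison with continuum models}\label{Cont}

Bistability in Winfree-type models has been found before, in the limit $N=\infty$.
For Lorentzian frequencies, the reduced equations of \cite{PM14,GMP17} have regions with two
stable states, which may differ by their fraction of quiescent oscillators.
Hysteresis on networks is reported in \cite{ML22}.
Lorentzian tails exclude complete death, however, and a continuum limit does not control a
finite population for all time.
These results therefore do not decide conjecture \ref{conj}.

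Theorem \ref{thmtrap} supplies such control near a fold.
The scales explain why the fold helps.
A slim fraction $\beta\sim\eps^{3/2}$ gains an amount $\beta\sqrt\eps\sim\eps^2$ in $H_\kappa$
when it comes to rest.
Near a fold, this matches the restoring force of the fat cluster, and creates additional sign
changes.
The fat cluster relaxes on the time scale $\eps^{-1}$, whereas the rebels circle in times
$\eps^{-1/2}$.
It therefore responds to their average influence only.

\subsection{What remains open}\label{Open}

We have not computed $N_0$\,, and the smallest population with a stable rebellion above $\kc$
is unknown to us.
Our trapping regions have positive measure, but we do not claim that they attract most initial
phases.
Theorem \ref{thmdense} produces counterexamples arbitrarily near the uniform distributions of
\cite{AS01}.
It does not decide the conjecture for equally spaced frequencies themselves.

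The two parts of this paper suggest a quantitative replacement for the conjecture.
Define
\[
\Gamma_N\,:=\,\sup_{\Omega\neq0}\ \operatorname*{ess\,sup}_{\bth^0\in\bT^N}\
\frac{\kpc(\bth^0,\Omega)}{\kc(\Omega)}\,.
\]
Conjecture \ref{conj} asserted $\Gamma_N=1$.
Theorems \ref{thmdense} and \ref{thmbound} show that
\[
1\ <\ \liminf_{N\to\infty}\Gamma_N\ \leq\ \limsup_{N\to\infty}\Gamma_N\ \leq\ 3.8\,.
\]
We do not know the sharp constant.
For $3\leq N\leq19$, our argument also falls short of the particular bound $\kpc\leq2M$.

\end{document}
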